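# Steady-state Brownian approximations for exponentially large generalized Jackson networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy-traffic theory replaces the stationary distribution of a queueing network by that of a semimartingale reflecting Brownian motion (SRBM). The known steady-state theorems keep the network fixed while the load tends to one, so they do not say how heavy the load must be when the network is large. We prove an error bound for generalized Jackson networks in which the size of the network enters only through a logarithm.

Suppose that the loads are about $1-r$, and that $N$ bounds the number of stations, the mean route length, the rates, the reciprocal rates and $1/r$. Then the two stationary distributions can be coupled so that the total job count, and simultaneously every other workload, has mean error $O((r\log^2N)^{1/3})$ on its heavy-traffic scale. The constant depends only on the unitized inter-arrival and service-time distributions, which are assumed to have exponential moments. No structure is imposed on the routing matrix. The approximation is therefore valid whenever $\log N=o(r^{-1/2})$.

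## 1 Introduction

This paper shows that the steady-state Brownian approximation of a generalized Jackson network stays accurate when the network is exponentially large in terms of its spare capacity. The main result is Theorem 5.1. It is a non-asymptotic bound that holds for all routing matrices and all subcritical loads. Section 2 presents the difficulty and the main idea on an example. We first review the background and then list the contributions.

Reiman (1984) proved the heavy-traffic process limit for generalized Jackson networks, and Harrison and Williams (1987) proposed the stationary distribution of the limit as a performance model. Convergence of stationary distributions was established by Gamarnik and Zeevi (2006) and Budhiraja and Lee (2009). Braverman, Dai and Miyazawa (2017) obtained it from the basic adjoint relationship (BAR). In 2023 the same authors extended the BAR approach to multiclass priority networks, and that paper is our starting point. Dai, Glynn and Xu (2023) and Guang, Chen and Dai (2024) allow the loads to approach one at different speeds.

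All these results fix the stations and the routing matrix. Yet approximations are needed most for large networks. With a thousand stations at 95% utilization, the number of stations is far larger than $1/(1-\rho)$, and a limit theorem for a fixed network gives no guidance.

Three lines of work let the dimension grow.

- Blanchet and Chen (2020) and Banerjee and Budhiraja (2020) study how the convergence rate of an SRBM depends on its dimension. They do not compare the SRBM with a queueing network.
- For queues in series, a last-passage formula leads to Brownian limits with many stations (Glynn and Whitt 1991, Martin 2004, Bodineau and Martin 2005). That formula is not available under random routing.
- Atar (2026) proves a joint many-station and heavy-traffic limit on finite time intervals, for exponential networks with uniform all-to-all routing.

We know of no earlier steady-state Brownian approximation for growing networks with general routing. The contributions of this paper are the following.

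- The approximation error is bounded with only logarithmic dependence on the network.
  - (a) Routes may be exponentially long, feedback may be strong, and the routing matrix may be dense.
  - (b) One coupling controls all workloads at once.
  - (c) Up to the stated error, workloads depend on the distributions only through their first two moments. If all squared coefficients of variation equal one, Jackson's formula for the mean population is asymptotically exact, uniformly over these networks.
- The proof does not use the Lipschitz constant of the reflection map, which grows with the route length.
  - (d) A Poisson representation turns random routing into a Brownian motion with constant covariance.
  - (e) Every error term has the form of a small change in a service rate, so it is absorbed by the spare capacity of that station and does not accumulate along routes.

Several ingredients come from earlier work. Compensating for renewal clocks inside the test function is the idea of Braverman, Dai and Miyazawa (2017, 2023). Comparing two generators on a smoothed function is familiar from Stein's method (Braverman and Dai 2017), and smoothing at the price of a logarithm is familiar from high-dimensional central limit theorems (Chernozhukov, Chetverikov and Kato 2013). We also use autonomous servers (Iglehart and Whitt 1970), monotonicity of Jackson-type networks (Massey 1987, Baccelli and Foss 1994), and the Poisson representation of Gardiner and Chaturvedi (1977).

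Section 3 defines the networks and Section 4 the SRBM. Section 5 states the main result, and Section 6 constructs the test functions. The proof has five steps. Four are carried out in Section 7, and the central one is proved in Section 8.

## 2 A line of split-and-merge cells

A cell has three stations. A job leaving the first station goes to the second or the third with probability $1/2$ each, and then enters the next cell. Jobs arrive at the first cell as a renewal process of rate one. There are $J$ stations in all, each with load $1-r\ge1/2$. Let $\|Z\|$ be the steady-state number of jobs and $\|Z^*\|$ its Brownian counterpart. The following is a special case of Theorem 5.1.

**Proposition 2.1.** *Under the assumptions of Section 5, let $N=\max(J,1/r)$ and suppose that $r\log^2N\le1$. There is a coupling with*

$$\frac rJ\,\mathbb E\big|\,\|Z\|-\|Z^*\|\,\big|\le C(r\log^2N)^{1/3}.$$

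The rest of this section is motivation and is not used in the proofs.

A strong approximation (Horváth 1992) replaces the routing noise of a station by a Brownian motion evaluated at the number of departures from that station. It then replaces this number by a linear function of time. In cell $i$ the discrepancy is the upstream population, whose fluctuations have order $\sqrt i/r$ in the exponential case. The resulting error has order $i^{1/4}r^{-1/2}$. It exceeds the queue length $1/r$ as soon as $i\gg r^{-2}$. Thus the routing noise cannot be approximated one station at a time.

Consider instead the test function $\prod_k(1+\theta_k)^{z_k}$. Its average over independent Poisson variables with means $y_k$ is $e^{\theta\cdot y}$. An arrival at station $k$ multiplies it by $1+\theta_k$. A service at station $j$, with routing vector $P_j$, multiplies it on average by $(1+P_j\cdot\theta)/(1+\theta_j)$. The logarithm of this factor is

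$$-(\theta_j-P_j\cdot\theta)\Big[1-\tfrac12(\theta_j+P_j\cdot\theta)+O(\max_k\theta_k^2)\Big].\tag{2.1}$$

Sum the logarithms of all the factors, weighted by the flow rates. The linear terms cancel, and the quadratic terms give exactly the routing covariance of the SRBM. The remainder in (2.1) is a small multiple of $\theta_j-P_j\cdot\theta$, which is what a small change in the service rate of station $j$ would contribute. The proof makes this calculation rigorous for monotone test functions, including at the boundary.

## 3 Generalized Jackson networks

There are $J$ single-server, first-come-first-served stations with unlimited buffers. The stations in a set $\mathcal E$ receive external arrivals. Inter-arrival times at $k\in\mathcal E$ are $T_{e,k}(i)/\lambda_k$, and $\lambda_k=0$ for $k\notin\mathcal E$. Service times at station $j$ are $T_{s,j}(i)/\mu_j$. The variables $T_{e,k}(i)$ and $T_{s,j}(i)$ are positive, with mean one and variances $c_{e,k}^2$ and $c_{s,j}^2$.

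The $i$th job leaving station $j$ is routed by $\Phi^{(j)}(i)$. This vector equals the unit vector $e_k$ with probability $P_{jk}$, and equals $0$ if the job exits. All the sequences are i.i.d. and mutually independent, and $I-P$ is invertible.

Write $P_j=\mathbb E\Phi^{(j)}(1)$ and

$$R=I-P^T,\qquad R^{(j)}=e_j-P_j,\qquad\alpha=R^{-1}\lambda,\qquad\rho_j=\alpha_j/\mu_j,\qquad b=\mu-\alpha .$$

We assume $\alpha>0$. The entry $(R^{-1})_{ji}\ge0$ is the mean number of services at $j$ still required by a job at $i$. Inequalities and absolute values of vectors are taken componentwise, $\|z\|=\sum_j|z_j|$, and $\mathbf 1$ is the vector of ones.

**Markov process.** The state consists of the queue-length vector $Z(t)$, the residual inter-arrival times $R_{e,k}(t)$, and the residual service times $R_{s,j}(t)$. We set $R_{s,j}(t)=0$ when station $j$ is empty.

**Workloads.** The workload vector is $W(t)=R^{-1}Z(t)$. A vector $h$ with $h\ge Ph$ is called a *workload weight*. Such an $h$ is nonnegative, and $h\cdot Z=(R^Th)\cdot W$ is a nonnegative combination of the components of $W$. The choice $h=\mathbf 1$ gives the total population. Other examples are the mean remaining work for a set of stations, and the mean number of jobs present that will visit a given set.

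## 4 The SRBM and its workload

Let $x$ be a continuous path in $\mathbb R^J$ with $x(0)\ge0$. Call a nonnegative nondecreasing path $Y$ *feasible* if $x+RY\ge0$. There is a least feasible $Y$. It is continuous, starts at zero, and $Y_j$ increases only when $(x+RY)_j=0$ (Harrison and Reiman 1981; Chen and Yao 2001, Chapter 7). The path $x+RY$ is the reflection of $x$. Its workload vector at time $t$ is

$$F_t(x)=R^{-1}x(t)+Y(t).$$

Let $\iota$ denote the path $t\mapsto t$.

**Lemma 4.1.**

*(a) $F_t$ is subadditive and positively homogeneous.*

*(b) $F_t(x)\le F_t(x+RY')$ for every continuous, nonnegative, nondecreasing $Y'$.*

*(c) If $|x-x'|\le v$ on $[0,t]$, then $|F_t(x)-F_t(x')|\le2R^{-1}v$.*

*(d) If $z\ge0$ and $R^{-1}z\le at$ for a vector $a$, then $F_t(z-Ra\iota)=0$.*

*Proof.* For (a), feasibility is preserved under sums and positive multiples. For (b), if $Y$ is feasible for $x+RY'$, then $Y+Y'$ is feasible for $x$. For (c), if $Y$ is feasible for $x$, then $Y+R^{-1}v$ is feasible for $x'$ on $[0,t]$. For (d), use $Y=(a-R^{-1}z/t)\iota$ on $[0,t]$. ∎

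The routing covariance is $\Gamma=\sum_j\alpha_j(\operatorname{diag}(P_j)-P_jP_j^T)$. The traffic equations give

$$\Gamma=\sum_j\alpha_j(e_je_j^T-P_jP_j^T)-\sum_k\lambda_ke_ke_k^T.\tag{4.1}$$

The SRBM of the network is the reflection of a Brownian motion with drift $-Rb$ and covariance

$$\Sigma=\sum_k\lambda_kc_{e,k}^2e_ke_k^T+\sum_j\alpha_jc_{s,j}^2R^{(j)}(R^{(j)})^T+\Gamma .$$

If $b>0$, it has a unique stationary distribution, also when $\Sigma$ is singular. Started from zero, its law increases stochastically to that distribution (Kella and Whitt 1996). Let $Z^*$ have the stationary distribution and put $W^*=R^{-1}Z^*$. By Brownian scaling, multiplying the drift by $s>0$ changes the stationary law to that of $Z^*/s$.

Let $\kappa_-$ and $\kappa_+$ be the smallest and the largest of the numbers $c_{e,k}^2$, $c_{s,j}^2$ and $1$. When $\Gamma=0$, the number $1$ may be left out.

**Lemma 4.2.** *For every workload weight $h$,*

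$$\kappa_-\sum_j\frac{h_j\rho_j}{1-\rho_j}\le\mathbb E\,h\cdot Z^*\le\kappa_+\sum_j\frac{h_j\rho_j}{1-\rho_j}.$$

*Moreover, $(\mathbb E\|Z^*\|^{12})^{1/12}\le12\kappa_+\sum_j(1-\rho_j)^{-1}$.*

*Proof.* Let $\Sigma_0$ be the value of $\Sigma$ when all the variances equal one. By (4.1), $\Sigma_0=R\operatorname{diag}(\alpha)+\operatorname{diag}(\alpha)R^T$. This is the skew-symmetry condition. Hence, for covariance $\kappa\Sigma_0$, the stationary law has independent exponential components with means $\kappa\rho_j/(1-\rho_j)$ (Harrison and Williams 1987).

In the positive semidefinite order, $\kappa_-\Sigma_0\le\Sigma\le\kappa_+\Sigma_0$. Increasing the covariance amounts to adding an independent centered Brownian motion. By Lemma 4.1(a), $(R^Th)\cdot F_t$ and its twelfth power are convex functions of the path. Apply Jensen's inequality to the processes started from zero, and let $t\to\infty$. The last claim then follows from Minkowski's inequality. ∎

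## 5 Assumptions and the main result

**Assumption 5.1.** The laws of the $T_{e,k}(1)$ and $T_{s,j}(1)$ belong to a finite family $\mathcal F$. For some $\theta_0>0$, each law in $\mathcal F$ satisfies $\mathbb Ee^{\theta_0T}<\infty$.

**Assumption 5.2.** Each $\rho_j$ is less than one, and the Markov process has a stationary distribution.

The second part of Assumption 5.2 follows from the first under mild conditions on the inter-arrival times (Dai 1995). Let $Z$ be the queue-length vector under any stationary distribution, and put $W=R^{-1}Z$.

**Definition 5.1.** The *size* of the network is the least $N\ge2$ with the following properties:

- $J\le N$, and $1-\rho_j\ge1/N$ for all $j$;
- all $\alpha_j$, all $\mu_j$, and all $\lambda_k$ with $k\in\mathcal E$ lie in $[1/N,N]$;
- a job at any station requires at most $N$ further services on average.

Put $\varepsilon_j=1-\rho_j$ for $j\notin\mathcal E$, and $\varepsilon_j=\min_i(1-\rho_i)$ for $j\in\mathcal E$. Throughout, $C$ denotes a constant that depends only on $\mathcal F$ and may change from line to line.

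**Theorem 5.1.** *Suppose that Assumptions 5.1 and 5.2 hold. For each $\eta\in(0,1]$ there is a coupling of $Z$ and $Z^*$ under which, for every workload weight $h$,*

$$\mathbb E|h\cdot Z-h\cdot Z^*|\le C\sum_jh_j\Big(\frac\eta{\varepsilon_j}+\frac{\log^2N}{\eta^2}\Big).\tag{5.1}$$

**Corollary 5.1.** *Consider a sequence of networks that satisfy the assumptions with a common family $\mathcal F$. Suppose that $r\le1-\rho_j\le\Lambda r$ for a fixed $\Lambda$, that $r\to0$, and that $\delta:=r\log^2N\to0$.*

*(a) There are couplings with $r\,\mathbb E|h\cdot Z-h\cdot Z^*|\le C\delta^{1/3}\|h\|$ for all workload weights $h$.*

*(b) If $\kappa_-$ is bounded away from zero, then $\mathbb E\,h\cdot Z/\mathbb E\,h\cdot Z^*=1+O(\delta^{1/3})$, uniformly over nonzero workload weights.*

*(c) If $\kappa_-=\kappa_+=\kappa>0$ along the sequence, then the components of $Z^*$ are independent exponentials, and*

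$$\mathbb E\|Z\|=\big(1+O(\delta^{1/3})\big)\,\kappa\sum_j\frac{\rho_j}{1-\rho_j}.$$

*Proof.* Take $\eta=\delta^{1/3}$ in (5.1), and use Lemma 4.2 and its proof. ∎

For a fixed topology, the workload weights span $\mathbb R^J$. Part (a) then gives $r\,\mathbb E\|Z-Z^*\|\to0$, which recovers classical steady-state convergence under Assumption 5.1.

The loads need not be comparable. Suppose that $|\mathcal E|$ is bounded and that the average of the numbers $1/(1-\rho_j)$ is much larger than $\log^2N$. Then (5.1) with $h=\mathbf 1$ gives an error that is small relative to $\sum_j1/(1-\rho_j)$.

The theorem has limits. It controls workloads, and it does not resolve an individual queue that has very many stations upstream. We do not know whether the logarithm can be removed, and we do not claim that the exponent $1/3$ is optimal. The proof relies on monotonicity, which multiclass priority networks lack in general.

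## 6 Test functions

### 6.1 Monotone functions

For $u:\mathbb Z_+^J\to[0,1]$, define

$$\delta_ju(z)=u(z+e_j)-\mathbb Eu(z+\Phi^{(j)}(1)),\qquad\mathcal T_ju(z)=u(z)-\delta_ju(z-e_j)1(z_j\ge1).$$

Thus $\mathcal T_ju(z)$ is the mean of $u$ after station $j$ serves one job, if it has one. Let $\mathcal M$ be the set of such $u$ with $\delta_ju\ge0$ for all $j$.

**Lemma 6.1.** *Every $u\in\mathcal M$ is nondecreasing and satisfies $\mathcal T_ju\le u$. The functions $\mathcal T_ju$ and $u(\cdot+e_k)$ also belong to $\mathcal M$.*

*Proof.* The vector $(u(z+e_k)-u(z))_k$ equals $(I-P)^{-1}(\delta_ju(z))_j$, so it is nonnegative. If $z_j\ge1$, then

$$\delta_i\mathcal T_ju(z)=\mathbb E\,\delta_iu(z-e_j+\Phi^{(j)}(1)).$$

If $z_j=0$, then

$$\delta_i\mathcal T_ju(z)=1(i\ne j)\,\delta_iu(z)+P_{ij}\,\delta_ju(z).$$

Both expressions are nonnegative. The other claims are immediate. ∎

Give each job of a configuration $z$ an independent route. Let $\mathcal N(z)$ count the remaining services of these jobs at each station, so that $\mathbb E\mathcal N(z)=R^{-1}z$. A service deletes the first visit of one route. Hence

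$$z\mapsto\mathbb P(\mathcal N(z)\in A)\quad\text{belongs to }\mathcal M\text{ for every increasing set }A.\tag{6.1}$$

For $y\ge0$, let $\Pi(y)$ have independent Poisson components with means $y_j$.

**Lemma 6.2.** *Let $\eta\in(0,1]$ and $q>0$. Let $\mathcal N$ be either $\mathcal N(y)$ with $y\in\mathbb Z_+^J$, or $\mathcal N(\Pi(y))$ with $y\ge0$. With probability at least $1-2Je^{-q}$,*

$$|\mathcal N-R^{-1}y|\le\eta R^{-1}y+(2q/\eta)R^{-1}\mathbf 1 .$$

*Proof.* Let $v$ be the number of visits of one job to station $j$, divided by $(R^{-1})_{jj}$. Given that $v>0$, it is a geometric variable scaled to have mean one. So $\mathbb Ev^i\le i!\,\mathbb Ev$ for $i\ge1$, and

$$\mathbb Ee^{sv}-1\le(s+2s^2)\mathbb Ev\qquad(|s|\le1/2).$$

In both cases, apply Chernoff's bound with $s=\pm\eta/2$, and use $(R^{-1})_{jj}\le(R^{-1}\mathbf 1)_j$. ∎

### 6.2 Poisson averages and their extension

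For $y\in\mathbb R^J$, call $\ell\ge0$ *feasible* if $y+R\ell\ge0$. The feasible set is nonempty, closed, and closed under componentwise minima. It therefore has a least element $\ell(y)$. Put $\pi(y)=y+R\ell(y)$. Then $\pi(y)=y$ for $y\ge0$, and $\pi(y)=0$ for $y\le0$. As in Lemma 4.1(c),

$$|R^{-1}\pi(y)-R^{-1}\pi(y')|\le2R^{-1}|y-y'|.\tag{6.2}$$

For $u\in\mathcal M$, define the Lipschitz function

$$V[u](y)=\mathbb Eu\big(\Pi(\pi(y))\big),\qquad y\in\mathbb R^J.$$

We write $\partial_k$ for partial derivatives and $\nabla_j=R^{(j)}\cdot\nabla$.

**Lemma 6.3.** *Let $V=V[u]$. Almost everywhere, $\partial_kV$ and $\nabla_jV$ lie in $[0,1]$, and $\nabla_jV(y)=0$ if $y_j<0$. Moreover, almost everywhere,*

$$V[u(\cdot+e_k)](y)\ge V(y)+\partial_kV(y),\tag{6.3}$$

$$V[\mathcal T_ju](y)\ge V(y)-\int_0^\infty e^{-s}\nabla_jV(y-se_j)\,ds,\tag{6.4}$$

*with equality in both when $y>0$.*

*Proof.* Let $U(y)=\mathbb Eu(\Pi(y))$ for $y\ge0$. Then

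$$\partial_kU=\mathbb E[u(\Pi+e_k)-u(\Pi)]\in[0,1],\qquad\nabla_jU=\mathbb E\,\delta_ju(\Pi)\ge0 .$$

The Poisson average of $u(\cdot+e_k)$ is $U+\partial_kU$. For each integer $i\ge0$,

$$\int_0^{y_j}e^{-s}e^{-(y_j-s)}\frac{(y_j-s)^i}{i!}\,ds=e^{-y_j}\frac{y_j^{i+1}}{(i+1)!}.$$

Hence the Poisson average of $\mathcal T_ju$ is

$$U(y)-\int_0^{y_j}e^{-s}\nabla_jU(y-se_j)\,ds.\tag{6.5}$$

Since all $\nabla_jU\ge0$, the value $V(y)$ is the minimum of $U(y+R\ell)$ over feasible $\ell$. Replacing $y$ by $y+sR^{(j)}$, with $s>0$, restricts this minimum to $\ell_j\ge s$. So $\nabla_jV\ge0$. If $y_j<0$, every feasible $\ell$ has $\ell_j\ge-y_j$, and therefore $\nabla_jV(y)=0$. Also $\partial_kV=\sum_j(R^{-1})_{jk}\nabla_jV\ge0$.

The vector $\ell(y)$ is feasible for $y+se_k$. Thus $\partial_kV(y)\le\partial_kU(\pi(y))$. This proves (6.3), and gives $\nabla_jV\le\partial_jV\le1$.

Now let $0<s<\pi(y)_j$ and $y'=y-se_j$. The vector $\ell(y)$ is feasible for $y'$, and every vector feasible for $y'$ is feasible for $y$. So $\pi(y')=\pi(y)-se_j$. For small $s'>0$, the vector $\ell(y')$ is feasible for $y'-s'R^{(j)}$, which gives

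$$V(y'-s'R^{(j)})\le U(\pi(y')-s'R^{(j)}).$$

It follows that $\nabla_jV(y')\ge\nabla_jU(\pi(y)-se_j)$. Evaluating (6.5) at $\pi(y)$ now gives (6.4).

Finally, $V=U$ on the orthant and $\nabla_jV(y-se_j)=0$ for $s>y_j$. This gives the two equalities. ∎

## 7 Proof of Theorem 5.1

### 7.1 Outline of the proof

Let $n_0$ be a large constant and $\eta_0$ a small one, both depending only on $\mathcal F$. Fix $n\ge\max(N,n_0)$ and $\eta\in[1/n,\eta_0]$, and put

$$t_*=n^9,\qquad q=a_0\log n,\qquad\Delta_j=\frac\eta{\varepsilon_j}+\frac{\log^2n}{\eta^2}.$$

A quantity is *negligible* if it is at most $C(nq)^ae^{-q}$ for an absolute constant $a$. The exponents $a$ that occur below do not depend on $a_0$. We fix $a_0$ so large that all these quantities are at most $Cn^{-12}$.

For random vectors, write $\zeta\preccurlyeq\zeta'$ if

$$\mathbb P(\zeta\in A)\le\mathbb P(\zeta'\in A)+Cn^{-12}\quad\text{for all increasing Borel sets }A.$$

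Call a state *regular* if $\|z\|\le n^3$ and all the numbers $\lambda_kR_{e,k}$ and $\mu_jR_{s,j}$ are at most $q/\theta_0$.

**Proposition 7.1.** *If the network starts from a regular state, then*

$$(1-C\eta)W^*-CR^{-1}\Delta\ \preccurlyeq\ W(t_*)\ \preccurlyeq\ (1+C\eta)W^*+CR^{-1}\Delta.\tag{7.1}$$

The proof of the theorem has five steps.

- **(Step 1)** Attach to each station a renewal clock that is independent of the routing.
- **(Step 2)** Compare the network with a *clocked network*, which serves jobs at the epochs of these clocks.
- **(Step 3)** Given the clocks, compare the clocked network with a reflected process whose routing noise is Brownian. This is Proposition 7.2, proved in Section 8.
- **(Step 4)** Compare that process with the SRBM, which yields Proposition 7.1.
- **(Step 5)** Pass to the stationary distribution.

### 7.2 Clocks (Step 1)

Fix a regular initial state with $Z(0)=z$. Let $E_k(t)$ count the external arrivals at station $k$. Take independent uniform variables $\upsilon_j$ on $(0,1)$, and define the epochs

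$$t_{j,0}=R_{s,j}(0)+\upsilon_j/\mu_j,\qquad t_{j,i}=t_{j,i-1}+T_{s,j}(i)/\mu_j .$$

Let $S_j(t)$ be the number of epochs of station $j$ in $[0,t]$. Almost surely, no epoch coincides with another epoch or with an external arrival.

Construct the network as follows. A service in progress at time zero has index $0$. A service that starts at station $j$ at time $t$ receives the smallest unused index $i\ge1$ with $t_{j,i-1}\ge t$, and lasts $T_{s,j}(i)/\mu_j$. When this index is chosen, only earlier terms of the sequence have been examined. The service times are therefore fresh i.i.d. variables, and the network has the correct law.

We use the strong approximation of Csörgő, Horváth and Steinebach (1987). A renewal counting process $S$ whose increments have mean one, variance $c^2$ and an exponential moment can be coupled with a standard Brownian motion $\beta$ so that

$$\mathbb P\Big(\sup_{t\le t_0}|S(t)-t-c\beta(t)|>C\log t_0+x\Big)\le Ce^{-x/C},\qquad t_0\ge2,\ x>0.$$

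Apply it independently to each stream. This gives independent Brownian motions $\beta_j$ for the clocks and $\beta_k^e$ for the arrivals. The initial delays add $O(q)$ to the errors, outside an event of negligible probability.

With a large constant $C_1$, to be fixed in Section 8, put

$$m_j=C_1q\max\{\eta^{-2},(\eta\varepsilon_j)^{-1}\},\qquad M_j=\sqrt{m_jq},\qquad\vartheta_j=\sqrt{q/m_j}.$$

By the inequality between arithmetic and geometric means, $q/\eta\le M_j\le C\Delta_j$.

Let $\tilde\beta_j$ and $\tilde\beta_k^e$ be the linear interpolations of $\beta_j$ and $\beta_k^e$ on grids of mesh $m_j$ and $m_k$. Define the smoothed clocks

$$\sigma_j(t)=\mu_jt+c_{s,j}\tilde\beta_j(\mu_jt),\qquad\tau_k(t)=\lambda_kt+c_{e,k}\tilde\beta^e_k(\lambda_kt),$$

with $\tau_k=0$ for $k\notin\mathcal E$.

Let $\mathcal G$ be generated by the arrivals, the clocks and these Brownian motions. It is independent of the routing vectors. Exponential and Gaussian tail bounds, with a union bound, give an event $\Omega_0\in\mathcal G$ whose complement has negligible probability. On $\Omega_0$ the following hold for all stations and all $t\le t_*$, with $C_0\ge1$ independent of $C_1$ and with an integer $L\le Cq$.

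- **(7.a)** $T_{s,j}(i)\le C_0q$ whenever $t_{j,i-1}\le t_*$. Station $j$ has at most $L$ epochs in $[t,t+C_0q/\mu_j]$.
- **(7.b)** Both $|S_j(t)-\sigma_j(t)|$ and $|\sigma_j(t)-\mu_jt-c_{s,j}\beta_j(\mu_jt)|$ are at most $C_0M_j$, and $|\dot\sigma_j(t)-\mu_j|\le C_0\vartheta_j\mu_j$. The same bounds hold for $E_k$, $\tau_k$, $\beta^e_k$ and $\lambda_k$.
- **(7.c)** $|\beta_j(s')-\beta_j(s)|\le C_0\sqrt{q(1+s'-s)}$ for $0\le s\le s'\le\mu_jt_*$.

### 7.3 The clocked network (Step 2)

The clocked network $Z^\circ$ starts from $z$ and has the same external arrivals. At each epoch of station $j$, one job leaves $j$ and is routed, provided that $j$ is nonempty. Given $\mathcal G$, this is a time-inhomogeneous Markov chain. For $u\in\mathcal M$, put

$$u_t(z')=\mathbb E[u(Z^\circ(t_*))\mid Z^\circ(t)=z',\mathcal G].$$

At an epoch of station $j$ we have $u_{t-}=\mathcal T_ju_t$. At an arrival to station $k$ we have $u_{t-}=u_t(\cdot+e_k)$. Between these events $u_t$ is constant. By Lemma 6.1, $u_t\in\mathcal M$.

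**Lemma 7.1.** *On $\Omega_0$, for every $u\in\mathcal M$,*

$$\mathbb E[u(Z^\circ(t_*))\mid\mathcal G]\le\mathbb E[u(Z(t_*)+L\mathbf 1)\mid\mathcal G],\tag{7.2}$$

$$\mathbb E[u(Z(t_*))\mid\mathcal G]\le\mathbb E[u(Z^\circ(t_*)+L\mathbf 1)\mid\mathcal G].\tag{7.3}$$

*Proof.* We condition on $\mathcal G$ throughout. The service with index $i$ at station $j$ ends no later than $t_{j,i}$. Call the difference its *lag*. Index $0$ has lag at most $1/\mu_j$. If index $i-1$ was used, the lag of $i$ is at most that of $i-1$. Otherwise it is at most $T_{s,j}(i-1)/\mu_j$, or at most $1/\mu_j$ when $i=1$. So every lag is at most $C_0q/\mu_j$.

Let $D_j(t)$ count the departures from station $j$, and let $p_j(t)$ count those whose epoch has not yet occurred. By (7.a), $p_j(t)\le L$. The services of one busy period have consecutive indices. Hence, if a busy period starts at $s$ and contains $t$,

$$D_j(t)-D_j(s-)\ge S_j(t)-S_j(s-)-L.\tag{7.4}$$

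*Proof of (7.2).* Add a reserve of $L$ jobs for each station $j$. At time $t$, place $p_j(t)$ of them at $j$, and place the others according to fresh independent copies of $\Phi^{(j)}(1)$. Let $H(t)$ be the average, over these copies, of $u_t$ at the enlarged configuration. Process simultaneous events one at a time, with departures before epochs.

- At a departure from $j$, a real job is routed and one routed reserve job returns to $j$. The conditional law of the enlarged configuration does not change.
- At an epoch that belongs to an earlier departure, one reserve job at $j$ is routed. Since $u_{t-}=\mathcal T_ju_t$, the value of $H$ does not change.
- At any other epoch, $H$ cannot decrease, because $\mathcal T_ju_t\le u_t$.
- At an external arrival, $H$ does not change.

Thus $H$ is a submartingale along the finite sequence of events. Since $H(0)\ge u_0(z)$ and $H(t_*)\le u(Z(t_*)+L\mathbf 1)$, we obtain (7.2).

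*Proof of (7.3).* Modify the clocked network by freezing the first $L$ jobs served at each station. Route the later ones by the same sequences $\Phi^{(j)}(\cdot)$ as in the original network. Let $K_j(t)$ count its services at $j$, and put $D_j'=(K_j-L)^+$.

We claim that $D'\le D$ on $[0,t_*]$. Suppose that the first violation occurs at time $t$ and station $j$. Before $t$, at least as many jobs have entered each station in the original network as in the modified one. If $Z_j(t)=0$, it follows that $D_j(t)\ge K_j(t)$. Otherwise, let $s$ be the start of the busy period containing $t$. Then $D_j(s-)\ge K_j(s-)$, and (7.4) gives $D_j(t)\ge K_j(t)-L$. Both cases are contradictions.

For $\nu\in\mathbb Z_+^J$, put

$$z(\nu)=z+E(t_*)+\sum_j\sum_{i\le\nu_j}(\Phi^{(j)}(i)-e_j).$$

Let $\nu^{(i)}$ be the componentwise maximum of $D'(t_*)$ and the departure counts of the original network after its first $i$ departures. This sequence starts at $D'(t_*)$ and ends at $D(t_*)$.

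Suppose that it increases at step $i$, in coordinate $j$. The choice of $j$ depends only on routing vectors already read, and the step reads a new one. Also $z_j(\nu^{(i-1)})\ge1$, because the original station was nonempty and the other coordinates of $\nu^{(i-1)}$ are at least the original counts. So $u(z(\nu^{(i)}))$ is a supermartingale, and

$$\mathbb Eu(Z(t_*))\le\mathbb Eu\big(z(D'(t_*))\big).$$

The configuration $z(D'(t_*))$ consists of the unfrozen jobs of the modified network and at most $L$ frozen jobs per station. Now couple the modified and unmodified clocked networks by attaching routing vectors to epochs. By induction over the events, the unfrozen jobs never outnumber those of $Z^\circ$ at any station. This proves (7.3). ∎

### 7.4 Brownian routing noise (Steps 3 and 4)

Let $B$ be a centered Brownian motion with covariance $\Gamma$, independent of $\mathcal G$. Put $z^+=2n^3\mathbf 1$ and $z^-=0$, and define

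$$x^\pm=z^\pm+\tau-R\sigma+B\pm\eta Rb\,\iota .$$

Let $X^\pm=x^\pm+RY^\pm$ be the reflection of $x^\pm$.

**Proposition 7.2.** *On $\Omega_0$ there are random vectors $\xi^\pm$ that satisfy $R^{-1}|\xi^\pm|\le CR^{-1}\Delta$ outside an event of negligible conditional probability, and that have the following property. For every $u\in\mathcal M$, up to negligible additive errors,*

$$\mathbb E[V[u](X^-(t_*)+\xi^-)\mid\mathcal G]\le\mathbb E[u(Z^\circ(t_*))\mid\mathcal G]\le\mathbb E[V[u](X^+(t_*)+\xi^+)\mid\mathcal G].$$

*Proof of Proposition 7.1.* Write $F=F_{t_*}$ and $Z^\circ=Z^\circ(t_*)$. Apply Lemma 7.1 and Proposition 7.2 to the functions (6.1), and use Lemma 6.2 and (6.2). This gives

$$\begin{aligned}(1-\eta)W(t_*)-CR^{-1}\Delta&\preccurlyeq\mathcal N(Z(t_*))\preccurlyeq\mathcal N(Z^\circ+L\mathbf 1)\preccurlyeq\mathcal N(Z^\circ)+CR^{-1}\Delta\\&\preccurlyeq(1+\eta)F(x^+)+CR^{-1}\Delta\end{aligned}\tag{7.5}$$

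and

$$(1-\eta)F(x^-)-CR^{-1}\Delta\preccurlyeq\mathcal N(Z^\circ)\preccurlyeq\mathcal N(Z(t_*)+L\mathbf 1)\preccurlyeq(1+\eta)W(t_*)+CR^{-1}\Delta.\tag{7.6}$$

The process

$$x^*(t)=-Rbt+\sum_{k\in\mathcal E}c_{e,k}\beta_k^e(\lambda_kt)e_k-\sum_jc_{s,j}\sqrt{\rho_j}\,\beta_j(\mu_jt)R^{(j)}+B(t)$$

is a Brownian motion with drift $-Rb$ and covariance $\Sigma$. Put $\psi_j(t)=c_{s,j}(1-\sqrt{\rho_j})\beta_j(\mu_jt)$. By (7.b), on $\Omega_0$ and $[0,t_*]$,

$$\big|x^\pm-(z^\pm+x^*\pm\eta Rb\,\iota-R\psi)\big|\le C\sum_jM_j(e_j+P_j).$$

Since $R^{-1}P_j\le R^{-1}e_j$, multiplying the right side by $R^{-1}$ gives at most $CR^{-1}\Delta$.

We have $1-\sqrt{\rho_j}\le b_j/\mu_j$. Thus (7.c) implies

$$|\psi_j(t)-\psi_j(s)|\le\eta b_j(t-s)+Cq/\eta\qquad(s\le t\le t_*).$$

Each of the paths $\eta b_j\iota\pm\psi_j$ is therefore within $Cq/\eta$ of its running maximum. Lemma 4.1(b) and (c) now give

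$$F(x^+)\le F(z^++x^*+2\eta Rb\,\iota)+CR^{-1}\Delta,\qquad F(x^-)\ge F(x^*-2\eta Rb\,\iota)-CR^{-1}\Delta.\tag{7.7}$$

It remains to remove the initial conditions. The entries of $R^{-1}$ are at most $n$, and $\eta b_jt_*\ge n^6$. By Lemma 4.1(d), $F(z'-\eta Rb\,\iota)=0$ whenever $z'\ge0$ and $\|z'\|\le n^5$. By subadditivity,

$$F(z^++x^*+2\eta Rb\,\iota)\le F(x^*+3\eta Rb\,\iota)\preccurlyeq W^*/(1-3\eta).$$

For the lower bound, let $Z'$ be independent of $x^*$, with the law of $Z^*/(1+3\eta)$. Then $F(Z'+x^*-3\eta Rb\,\iota)$ has the law of $W^*/(1+3\eta)$. It is at most $F(x^*-2\eta Rb\,\iota)$ when $\|Z'\|\le n^5$. By Lemma 4.2, this condition fails with probability at most $Cn^{-12}$.

Combining these bounds with (7.5)–(7.7) proves (7.1). ∎

### 7.5 The stationary distribution (Step 5)

*Proof of Theorem 5.1.* In steady state,

$$\mathbb P(\lambda_kR_{e,k}>x)=\mathbb E(T_{e,k}-x)^+,\qquad\mathbb P(\mu_jR_{s,j}>x)=\rho_j\mathbb E(T_{s,j}-x)^+ .$$

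These are the usual residual-time identities; see Lemma 6.4 of Braverman, Dai and Miyazawa (2023). So the stationary state is regular except with probability $\omega(n)+Cn^{-12}$, where $\omega(n)=\mathbb P(\|Z\|>n^3)$.

We first bound $\omega$. Apply Proposition 7.1 to the stationary network, with $n^2$ in place of $n$ and with $\eta=\eta_0$. The total $\|Z\|=(R^T\mathbf 1)\cdot W$ is increasing in $W$, and $\|\Delta\|\le Cn^2$. Using Lemma 4.2, we obtain

$$\omega(n)\le\mathbb P(C\|Z^*\|+Cn^2>n^3)+Cn^{-24}+\omega(n^2)\le Cn^{-12}+\omega(n^2).$$

Iterate this inequality and use $\omega(n)\to0$ as $n\to\infty$. We get $\omega(n)\le Cn^{-12}$ for all $n\ge\max(N,n_0)$.

Now take $n=\max(N,n_0)$, so that $\log n\le C\log N$. It suffices to treat $\eta\in[1/n,\eta_0]$. For other values of $\eta$, use the nearest endpoint and change $C$.

The tail bound on $\omega$ gives $\mathbb E\|Z\|^2\le Cn^6$. Hence $\mathbb EW_j^2\le Cn^8$, and Lemma 4.2 gives the same bound for $W_j^*$. By the Cauchy–Schwarz inequality, an event of probability $Cn^{-12}$ contributes at most $C$ to $\mathbb EW_j$ or to $\mathbb EW_j^*$. The tail bound also shows that (7.1) holds with $W$ in place of $W(t_*)$.

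By Strassen (1965, Theorem 11), $\zeta\preccurlyeq\zeta'$ implies that some coupling satisfies $\zeta\le\zeta'$ except with probability $Cn^{-12}$. Lemma 4.2 gives $\eta\,\mathbb EW^*\le CR^{-1}\Delta$, and $\mathbf 1\le R^{-1}\Delta$. The lower bound in (7.1) therefore yields

$$\mathbb EW^*-\mathbb EW\le CR^{-1}\Delta .$$

The upper bound yields a coupling with $\mathbb E(W-W^*)^+\le CR^{-1}\Delta$. Under this coupling,

$$\mathbb E|W-W^*|=2\,\mathbb E(W-W^*)^++\mathbb EW^*-\mathbb EW\le CR^{-1}\Delta .$$

Taking the inner product with $R^Th\ge0$ proves (5.1). ∎

## 8 Deriving the generator comparison

This section proves Proposition 7.2. We condition on $\mathcal G$, work on $\Omega_0$, and write $V_t=V[u_t]$. Constants denoted by $C'$, and those implicit in $O(\cdot)$, do not depend on $C_1$.

### 8.1 A smoothing kernel that follows the clocks

At time $t$, take independent gamma variables $\gamma_j$, $\gamma_j'$ and $\gamma_k''$ (for $k\in\mathcal E$). They have unit scale and respective shapes

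$$m_j+S_j(t)-\sigma_j(t),\qquad m_j-S_j(t)+\sigma_j(t),\qquad m_k-E_k(t)+\tau_k(t).$$

By (7.b), for large $C_1$ each shape lies between half and twice the corresponding $m_j$. With a constant $C_2$, define

$$\xi^\pm(t)=\sum_j\Big[(m_j\pm C_2M_j-\gamma_j)e_j+(m_j\pm C_2M_j-\gamma_j')P_j\Big]+\sum_{k\in\mathcal E}(m_k\pm C_2M_k-\gamma_k'')e_k .$$

A gamma variable of shape $a\ge q$ is within $C'\sqrt{aq}$ of $a$, except with probability $2e^{-q}$. We can therefore choose $C_2$ so that, for each $t$, outside an event of negligible probability,

$$\xi^+(t)>0,\qquad\xi^-(t)<0,\qquad R^{-1}|\xi^\pm(t)|\le CR^{-1}\Delta.\tag{8.1}$$

Fix a sign. The test function is

$$f(t,x)=\mathbb EV_t(y),\qquad y=x+\xi^\pm(t),$$

where the expectation is over the gamma variables. Away from arrivals, epochs and interpolation points, $f$ is $C^1$ in $t$ and $C^2$ in $x$, with bounded derivatives. For fixed $(t,x)$, define

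$$g_j(s,s')=\mathbb E\nabla_jV_t(y-se_j-s'P_j),\qquad a_k(s)=\mathbb E\,\partial_kV_t(y-se_k).$$

Put $\bar g_j=g_j+e^{-q}$ and $\bar a_k=a_k+e^{-q}$.

**Lemma 8.1.** *For $i=1,2$, each partial derivative of $g_j$ of order $i$ is at most $C'\vartheta_j^i\,\bar g_j$ in absolute value. Likewise, $|a_k^{(i)}|\le C'\vartheta_k^i\,\bar a_k$.*

*Proof.* Shifting $s$ or $s'$ shifts the density of $\gamma_j$ or $\gamma_j'$. For a gamma density $p$ of shape $a$,

$$\frac{p'}p(\gamma)=\frac{a-1-\gamma}\gamma,\qquad\frac{p''}p(\gamma)=\Big(\frac{a-1-\gamma}\gamma\Big)^2-\frac{a-1}{\gamma^2}.$$

If $a\ge10q$, the $L^{4q}$ norms of $\gamma-a$ and $1/\gamma$ are at most $C'\sqrt{aq}$ and $C'/a$. Thus a derivative of order $i$ equals $\mathbb E[\nabla_jV_t\cdot\Xi]$ for a variable $\Xi$ with $L^q$ norm at most $C'\vartheta_j^i$.

Since $0\le\nabla_jV_t\le1$, Hölder's inequality bounds this by $C'\vartheta_j^i\,g_j^{1-1/q}$. Finally, $g^{1-1/q}\le e(g+e^{-q})$ for every $g\ge0$. The proof for $a_k$ uses $\gamma_k''$ in the same way. ∎

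### 8.2 Jump terms

**Lemma 8.2.** *At an arrival or epoch $t$, we have $f(t-,x)\ge f(t,x)$. For the sign $+$ and $x\ge0$, the difference is negligible.*

*Proof.* Let $\chi$ and $\chi'$ be independent unit exponential variables. For a bounded Lipschitz function $\varphi$, integration by parts gives

$$\varphi(0)=\mathbb E[\varphi(\chi)-\varphi'(\chi)].\tag{8.2}$$

Write $V=V_t$, and let $y(t-)$ and $y(t)$ denote $y$ before and after the event.

At an arrival to station $k$, the shape of $\gamma_k''$ drops by one. Hence $y(t-)$ has the law of $y(t)-\chi e_k$. By (8.2),

$$\mathbb E(V+\partial_kV)(y(t-))=\mathbb EV(y(t)).$$

At an epoch of station $j$, the shape of $\gamma_j$ rises by one and that of $\gamma_j'$ drops by one. We may write $y(t-)=y^\circ-\chi'P_j$ and $y(t)=y^\circ-\chi e_j$, with $y^\circ$ independent of $(\chi,\chi')$. Put $y^\sharp=y^\circ-\chi e_j-\chi'P_j$. By (8.2),

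$$\mathbb EV(y(t-))=\mathbb E(V+\partial_jV)(y^\sharp),\qquad\mathbb EV(y(t))=\mathbb E(V+P_j\cdot\nabla V)(y^\sharp).$$

Subtracting gives

$$\mathbb EV(y(t-))-\mathbb E\nabla_jV(y(t-)-\chi e_j)=\mathbb EV(y(t)).$$

In both cases, $f(t,x)$ is the mean of the right side of (6.3) or (6.4) at $y(t-)$, and $f(t-,x)$ is the mean of the left side. The vector $y(t-)$ has a density, so Lemma 6.3 gives the inequality.

The two sides differ by at most $2$, and they agree when $y(t-)>0$. The last claim follows from (8.1). Simultaneous arrivals are treated one at a time. ∎

### 8.3 The interior operator

Define

$$\mathcal Af=\partial_tf+(\dot\tau-R\dot\sigma)\cdot\nabla f+\tfrac12\sum_{i,k}\Gamma_{ik}\partial_i\partial_kf .$$

**Lemma 8.3.** *If $C_1$ is large enough, then $|\mathcal Af|\le\eta\sum_jb_j\nabla_jf$, up to a negligible additive error.*

*Proof.* As a function of its shape, a gamma variable is a Lévy process with Lévy measure $s^{-1}e^{-s}ds$. The shapes of $\gamma_j$ and $\gamma_j'$ change at rates $-\dot\sigma_j$ and $\dot\sigma_j$. Their contribution to $\partial_tf$ is

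$$\dot\sigma_j\int_0^\infty\frac{e^{-s}}s\,\mathbb E[V_t(y-sP_j)-V_t(y-se_j)]\,ds=\dot\sigma_j\int_0^\infty\!\!\int_0^1e^{-s}g_j(s(1-v),sv)\,dv\,ds .$$

Similarly, the contribution of $\gamma_k''$ is

$$-\dot\tau_k\int_0^\infty\!\!\int_0^1e^{-s}a_k(sv)\,dv\,ds .$$

By Lemma 8.1 and Gronwall's inequality, for large $C_1$ we have

$$\bar g_j(s,s')\le e^{(s+s')/2}\bar g_j(0,0),\qquad\bar a_k(s)\le e^{s/2}\bar a_k(0)\qquad(s,s'\ge0).$$

From now on all these functions are evaluated at zero, and $g_j'$ denotes the sum of the two first partial derivatives of $g_j$. By Taylor's formula, the two double integrals equal

$$g_j+\tfrac12g_j'+O(\vartheta_j^2\bar g_j)\qquad\text{and}\qquad a_k+\tfrac12a_k'+O(\vartheta_k^2\bar a_k).$$

The first-order part of $\mathcal Af$ is $\sum_k\dot\tau_ka_k-\sum_j\dot\sigma_jg_j$. By (4.1), its second-order part is

$$\sum_j\frac{\alpha_j}2\,(e_j+P_j)\cdot\nabla(\nabla_jf)-\sum_k\frac{\lambda_k}2\partial_k^2f=-\sum_j\frac{\alpha_j}2g_j'+\sum_k\frac{\lambda_k}2a_k' .$$

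Adding the three parts gives

$$\mathcal Af=\sum_j\Big[\frac{\dot\sigma_j-\alpha_j}2\,g_j'+O(\mu_j\vartheta_j^2\bar g_j)\Big]+\sum_{k\in\mathcal E}\Big[\frac{\lambda_k-\dot\tau_k}2\,a_k'+O(\lambda_k\vartheta_k^2\bar a_k)\Big].$$

By (7.b) and Lemma 8.1,

$$|\mathcal Af|\le C'\sum_j(\vartheta_jb_j+\vartheta_j^2\mu_j)\bar g_j+C'\sum_{k\in\mathcal E}\vartheta_k^2\lambda_k\bar a_k.\tag{8.3}$$

The choice of $m_j$ gives $\vartheta_j\le\eta/\sqrt{C_1}$ and $\vartheta_j^2\mu_j\le\eta b_j/C_1$. For $k\in\mathcal E$, the number $\vartheta_k$ does not depend on $k$, and $\vartheta_k^2\alpha_j\le\eta b_j/C_1$ for every $j$. Finally, $\lambda=R\alpha$ gives

$$\sum_k\lambda_ka_k=\sum_j\alpha_jg_j .$$

The right side of (8.3) is therefore at most $C'C_1^{-1/2}\eta\sum_jb_jg_j$ plus a negligible term. Since $g_j=\nabla_jf$, the lemma follows. ∎

### 8.4 Proof of Proposition 7.2

Write $X=X^\pm$ and $Y=Y^\pm$. The gradient of $f$ is bounded, so Itô's formula gives

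$$\begin{aligned}\mathbb Ef(t_*,X(t_*))-f(0,z^\pm)={}&\mathbb E\int_0^{t_*}\Big(\mathcal Af\pm\eta\sum_jb_j\nabla_jf\Big)(t,X(t))\,dt\\&+\sum_j\mathbb E\int_0^{t_*}\nabla_jf(t,X(t))\,dY_j(t)\\&+\mathbb E\sum_{t\le t_*}\big[f(t,X(t))-f(t-,X(t))\big].\end{aligned}\tag{8.4}$$

By (7.b), the number of jump times is bounded by a fixed power of $nq$, up to a constant. The same is true of $\mathbb E\|Y(t_*)\|$, because the constant path $R^{-1}\sup_{t\le t_*}|x^\pm(t)|$ is feasible on $[0,t_*]$. Negligible errors therefore remain negligible after integration or summation in (8.4).

*The sign $+$.* Up to negligible errors, the first term of (8.4) is nonnegative by Lemma 8.3. The second is nonnegative by Lemma 6.3. The third is negligible by Lemma 8.2.

By (8.1) and $\|z\|\le n^3$, we have $\Pi(\pi(z^++\xi^+(0)))\ge z$ except with negligible probability. Since $u_0$ is nondecreasing, up to negligible errors,

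$$u_0(z)\le f(0,z^+)\le\mathbb Ef(t_*,X^+(t_*)).$$

*The sign $-$.* Up to a negligible error, the first term of (8.4) is nonpositive. The third is nonpositive by Lemma 8.2. The process $Y_j$ increases only when $X_j=0$. At such points, Lemma 6.3 and (8.1) show that

$$\nabla_jf\le\mathbb P(\xi_j^-(t)\ge0),$$

which is negligible. So the second term is negligible.

Finally, $\pi(\xi^-(0))=0$ except with negligible probability. Hence, up to negligible errors,

$$u_0(z)\ge u_0(0)\ge f(0,0)\ge\mathbb Ef(t_*,X^-(t_*)).$$

Now $u_0(z)=\mathbb E[u(Z^\circ(t_*))\mid\mathcal G]$ and $V_{t_*}=V[u]$. Taking $\xi^\pm=\xi^\pm(t_*)$, conditionally independent of $B$, proves Proposition 7.2. This completes the proof of Theorem 5.1. ∎
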